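\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Cinf{\mathbb{C}_{\infty}}
\newcommand\Kb{\overline{K}}
\newcommand\XX{\mathbf{X}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\ee{\mathbf{e}}
\newcommand\hh{\widehat{h}}
\newcommand\TT{\mathfrak{T}}

\begin{document}

\title{The Lehmer Problem for Tensor Powers of the Carlitz Module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G09, 11G50; Secondary: 11R58}

\begin{abstract}
We solve the Lehmer problem for all tensor powers of the Carlitz module, up to a power of the logarithm. A non-torsion point of degree $D$ on $C^{\otimes n}$ has canonical height at least $D^{-1/n'}$, up to such a factor, where $n'$ is the prime-to-$p$ part of $n$. The exponent $1/n'$ is optimal. We deduce this from an analogue of the Amoroso--David theorem for products of tensor powers.
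\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lehmer's problem asks how small the height of a non-torsion algebraic point can be in terms of its degree $D$. For the multiplicative group the expected bound is $c/D$, and Dobrowolski \cite{Dob} proved it in 1979 up to a power of $\log D$. In dimension $g$, the expected bound for points lying on no proper torsion subvariety is $c/D^{1/g}$. Again up to a power of $\log D$, this was proved by F.~Amoroso and S.~David for tori \cite{AD}, and by S.~David and M.~Hindry for abelian varieties with complex multiplication \cite{DH}.

Let $A=\F_q[\theta]$ and $K=\F_q(\theta)$, where $q$ is a power of a prime $p$. L.~Denis \cite{Den1} constructed canonical heights on Drinfeld modules and on a class of $t$-modules. He obtained the analogue of Dobrowolski's bound for separable points of the Carlitz module $C$, and he formulated the analogue of Lehmer's conjecture (\cite{Den2}; see also \cite[Conjecture 4.1]{Ghi}). L.~Demangos \cite{Dem} treated Drinfeld modules with complex multiplication. Bounds for more general Drinfeld modules are due to D.~Ghioca \cite{Ghi} and to V.~Bosser and A.~Galateau \cite{BG}. These results concern dimension one.

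\bigskip

The basic $t$-modules of higher dimension are the tensor powers $C^{\otimes n}$ of G.~Anderson and D.~Thakur \cite{AT}. The module $C^{\otimes n}$ has dimension $n$, and $\theta$ acts on it by
\[[\theta](x_1,\dots,x_n)=(\theta x_1+x_2,\dots,\theta x_{n-1}+x_n,\theta x_n+x_1^q).\]
It carries a canonical height $\hh$. To our knowledge, the Lehmer problem for these modules has remained open even up to a factor $D^{\varepsilon}$. In this article we determine the correct exponent for every $n$.

Let $n'$ be the prime-to-$p$ part of $n$. We prove (Theorem \ref{alln}) that there is a constant $c>0$ such that every non-torsion $\alpha\in C^{\otimes n}(\Kb)$ of degree $D$ over $K$ satisfies
\[\hh(\alpha)\ge \frac{c}{D^{1/n'}(\log qD)^{n'(n'+2)}},\]
and that $1/n'$ cannot be replaced by a smaller number. No separability assumption is made on $\alpha$. In particular, the inequality $\hh(\alpha)\ge c/D$ holds whenever $n$ is not a power of $p$ (Corollary \ref{lehmer}).

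\medskip

We obtain this from a result on products $G=C^{\otimes n_1}\times\dots\times C^{\otimes n_s}$ with all $n_i$ prime to $p$. Put $g=n_1+\dots+n_s$. Call $\alpha=(\alpha_1,\dots,\alpha_s)\in G(\Kb)$ \emph{independent} if, for each $n$, the points $\alpha_i$ with $n_i=n$ are linearly independent over $A$. Following \cite{AD}, let $\omega(\alpha)$ be the least degree of a nonzero polynomial over $K$ which vanishes at $\alpha$. For an independent point of degree $D$ we prove (Theorems \ref{main} and \ref{product}):
\[\hh(\alpha)\ge\frac{c}{\omega(\alpha)(\log qD)^{g(g+2)}},\qquad
\prod_{i=1}^s\hh(\alpha_i)^{n_i}\ge\frac{c}{D(\log qD)^{g^2(g+2)}}.\]
As in \cite{Dob}, \cite{AD} and \cite{DH}, we do not remove the logarithmic factors. In particular, Denis's conjecture for $C$ itself is not settled here.

The proof rests on Dobrowolski's congruence. We use it to compare two Hilbert functions, an idea of Amoroso and E.~Viada \cite{AV}. At the infinite place we use a supremum norm on torsion points and a basis built from base $q$ digits. For the Carlitz module these tools come from Anderson \cite{And} and from B.~Angl\`es, F.~Pellarin and F.~Tavares Ribeiro \cite[\S3]{APT}. We replace vanishing with multiplicity by a decomposition into $Q$th powers, which also covers inseparable points. We replace the usual zero estimate by a trace formula and Kneser's theorem for field extensions.

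\medskip

After fixing notation (\S2), we establish the estimates at the infinite place (\S3). We then show (\S4) that, for a point of small height, the lifts of Frobenius can increase the Hilbert function only slightly. In \S5 we bound the same Hilbert functions from below, using translations by torsion points. The two bounds are compared in \S6.

\section{Notation}

\subsection{Places}
We write $A_+$ for the set of monic elements of $A$, and call its irreducible elements \emph{primes}. We set $|a|=q^{\deg a}$, and $\log$ is the logarithm to base $q$. The absolute values of $K$ are normalized by $|\theta|_\infty=q$ and $|P|_P=|P|^{-1}$. For a place $v$, let $\C_v$ be the completion of an algebraic closure of $K_v$. We regard $\Kb$ as a subfield of $\Cinf$. The absolute value of a vector is the maximum of those of its coordinates.

Let $E/K$ be a finite extension, separable or not. For a place $w$ of $E$ above $v$, let $|\cdot|_w$ extend $|\cdot|_v$, and set $d_w=[E_w:K_v]/[E:K]$. Then $\sum_{w|v}d_w=1$, and $\sum_w d_w\log|y|_w=0$ for $y\in E^\times$.

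\subsection{Tensor powers}
The action of $a\in A$ on $C^{\otimes n}$ is denoted by $[a]$, and its kernel on $\Kb^n$ by $C^{\otimes n}[a]$. For $a\in A_+$ put $K_a=K(C[a])$. We use the following classical facts.
\begin{itemize}
\item The extension $K_a/K$ is Galois with group $(A/a)^\times$, the class of $u$ acting on $C[a]$ by $[u]$. Its ramification index at $\infty$ divides $q-1$. For pairwise coprime $a$, the fields $K_a$ are linearly disjoint over $K$. See \cite[Chapter 12]{Ros}.
\item The $A/a$-module $C^{\otimes n}[a]$ is free of rank one. Its points have coordinates in $K_a$, and the class of $u$ acts on it by $[u^n]$. See \cite[\S1]{AT}.
\end{itemize}

For $k\ge0$ and $1\le i\le n$, put $M_{nk+i-1}=X_i^{q^k}$. These monomials form a basis of the $A$-module of $\F_q$-linear polynomials in $A[X_1,\dots,X_n]$. Let $\iota$ be the $A$-linear map from this module to $A[t]$ given by
\[\iota(M_{nk+i-1})=(t-\theta^{q^k})^{i-1}\prod_{0\le j<k}(t-\theta^{q^j})^n.\]
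Since $\iota(M_j)$ is monic of degree $j$, the map $\iota$ is an isomorphism. One checks on the basis that
\begin{equation}\label{motive}
\iota(f\circ[a])=a(t)\,\iota(f),\qquad \iota(f^q)=(t-\theta)^n\,\iota(f)^{(1)},
\end{equation}
where the exponent $(1)$ raises the coefficients to the $q$th power.

\begin{lem}\label{shape}
Let $a\in A_+$ have degree $\delta$.
\begin{enumerate}
\item The $i$th coordinate of $[a]$ is $M_{\delta+i-1}$ plus an $A$-linear combination of the $M_j$ with $j<\delta+i-1$.
\item If $P$ is a prime, the $i$th coordinate of $[P^n]$ is congruent to $X_i^{|P|}$ modulo $P$.
\item If $[a]x=y$, then $[K(x):K(y)]\le|a|$.
\item No nonzero polynomial over $\Kb$ of degree less than $q^{\lfloor\delta/n\rfloor}$ vanishes on $C^{\otimes n}[a]$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{motive}, the $i$th coordinate of $[a]$ corresponds to $a(t)(t-\theta)^{i-1}$. This gives (1). If $P$ has degree $k$, then $\theta^{q^k}\equiv\theta$ and $P(t)\equiv\prod_{j<k}(t-\theta^{q^j})$ modulo $P(\theta)$. This gives (2).

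Give $X_i$ the weight $q^{(i-1)/n}$, so that $M_j$ has weight $q^{j/n}$. Up to order, $M_\delta,\dots,M_{\delta+n-1}$ are $X_1^{q^{k_1}},\dots,X_n^{q^{k_n}}$, with $k_i\ge\lfloor\delta/n\rfloor$ and $\sum k_i=\delta$. By (1) and induction on the weight, the $q^\delta$ monomials $\prod X_i^{e_i}$ with $e_i<q^{k_i}$ span the quotient of $K(y)[X_1,\dots,X_n]$ by the equations $[a]X=y$. This proves (3). For $y=0$, these monomials span the functions on the set $C^{\otimes n}[a]$, which has $q^\delta$ elements. They are therefore linearly independent on it, and (4) follows.
\end{proof}

\subsection{Heights}
Until \S\ref{general} we fix
\[G=C^{\otimes n_1}\times\dots\times C^{\otimes n_s},\qquad p\nmid n_1\cdots n_s,\qquad g=n_1+\dots+n_s,\]
with coordinates $\XX=(X_1,\dots,X_g)$. Constants $c,c_0,c_1,\dots$ are positive and depend only on $q$ and $G$. The condition $p\nmid n_i$ is not used before \S\ref{translations}.

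For $a\in A_+$, set
\[\Phi_a=([a^{n_1}],\dots,[a^{n_s}]),\qquad \Phi=\Phi_\theta.\]
These maps commute, are surjective on $G(\Kb)$ and have coefficients in $A$. The kernel of $\Phi_a$ has $|a|^g$ points. By Lemma \ref{shape},
\begin{equation}\label{top}
\Phi_a(\XX)=T_a\cdot(X_1^{|a|},\dots,X_g^{|a|})+\text{terms of lower degree},\qquad T_a\in\operatorname{GL}_g(A),
\end{equation}
and for every prime $P$,
\begin{equation}\label{frob}
\Phi_P(\XX)\equiv(X_1^{|P|},\dots,X_g^{|P|})\pmod P.
\end{equation}
By \eqref{top}, the function $\log^+|\Phi x|_v-q\log^+|x|_v$ is bounded on $\C_v^g$, and it is zero if $v$ is finite. So the limit
\[\hh_v(x)=\lim_{j\to\infty}q^{-j}\log^+|\Phi^jx|_v\]
exists. We have $\hh_v=\log^+|\cdot|_v$ for finite $v$, and $|\hh_\infty-\log^+|\cdot|_\infty|\le c_0$. Moreover
\[\hh_v(x+y)\le\max(\hh_v(x),\hh_v(y)),\qquad \hh_v(\Phi_ax)=|a|\,\hh_v(x).\]
The \emph{canonical height} of $\alpha\in G(E)$ is $\hh(\alpha)=\sum_wd_w\hh_w(\alpha)$. It differs from the Weil height by a bounded amount. By Northcott's theorem it vanishes exactly on torsion points. It lies between $\max_i\hh(\alpha_i)$ and $\sum_i\hh(\alpha_i)$.

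For a nonzero $b\in A$ and $x\in C^{\otimes n}(\Kb)$, we have
\begin{equation}\label{hb}
q^{\lceil\deg b/n\rceil-1}\,\hh(x)\le\hh([b]x)\le q^{\lceil\deg b/n\rceil}\,\hh(x).
\end{equation}
Indeed, $[b]$ commutes with $\Phi$ and has degree $q^{\lceil\deg b/n\rceil}$, whence the upper bound. By Lemma \ref{shape}(1) this bound is an equality when $n$ divides $\deg b$. The lower bound follows on multiplying $b$ by a suitable $\theta^e$ with $0\le e<n$.

Finally, for $\alpha\in G(\Kb)$ and $L\ge0$, we set
\[U_L(\alpha)=\{F(\alpha)\ ;\ F\in K[\XX],\ \deg F\le L\}.\]
This is a $K$-subspace of $K(\alpha)$. If $D=[K(\alpha):K]$, a dimension count gives
\begin{equation}\label{omega}
1\le\omega(\alpha)\le\min(D,gD^{1/g}).
\end{equation}

\section{Some estimates at the infinite place}

\subsection{Division by $\Phi_a$}
For $\ee=(e_1,\dots,e_g)$ we write $\XX^\ee=\prod X_i^{e_i}$ and $|\ee|=\sum e_i$. The notation $\ee<r$ means that $0\le e_i<r$ for all $i$.

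\begin{lem}\label{division}
Let $a\in A_+$ and $r=|a|$.
\begin{enumerate}
\item Every $F\in K[\XX]$ can be written $F=\sum_{\ee<r}\XX^\ee F_\ee(\Phi_a\XX)$, with $F_\ee\in K[\XX]$ and $|\ee|+r\deg F_\ee\le\deg F$.
\item The determinant of the matrix $((x+\lambda)^\ee)$, indexed by $\lambda\in\ker\Phi_a$ and $\ee<r$, is nonzero and independent of $x$.
\item If $F$ is invariant under translation by $\ker\Phi_a$, then $F=F_{\mathbf 0}(\Phi_a\XX)$.
\end{enumerate}
\end{lem}
\begin{proof}
The $\XX^\ee$ with $\ee<r$ form a basis of $K[\XX]$ over $K[X_1^r,\dots,X_g^r]$. By \eqref{top}, this subring is generated by the leading forms of the coordinates of $\Phi_a$. So (1) follows by induction on $\deg F$.

By (1), these $r^g$ monomials span the functions on $\ker\Phi_a$. Hence the determinant is nonzero at $x=0$. Translation by $x$ acts unipotently on their span, which proves (2).

If $F$ is invariant, then $\sum_\ee(x+\lambda)^\ee F_\ee(\Phi_ax)$ does not depend on $\lambda$. By (2), $F_\ee(\Phi_ax)=0$ for all $\ee\ne\mathbf 0$ and all $x$. This proves (3).
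\end{proof}

\subsection{The norm}
Let $\TT=\bigcup_j\ker\Phi^j$. Since $\hh_\infty$ vanishes on $\TT$, we have $\log|x|_\infty\le c_0$ for $x\in\TT$. For $F\in K[\XX]$, set
\[\|F\|=\sup_{x\in\TT}|F(x)|_\infty.\]
Let $Q$ be a power of $q$. Sorting the monomials in $\theta$ and $\XX$ by their exponents modulo $Q$, we can write any $F\in A[\XX]$ uniquely as
\begin{equation}\label{Qdec}
F=\sum_{0\le i<Q}\ \sum_{\ee<Q}\theta^i\XX^\ee F_{i,\ee}^{\,Q},\qquad F_{i,\ee}\in A[\XX].
\end{equation}
The maps $F\mapsto F_{i,\ee}$ are $\F_q$-linear, and $|\ee|+Q\deg F_{i,\ee}\le\deg F$.

\begin{prop}\label{norms}
There is a constant $c_1$ such that the following holds for all $L\ge1$.
\begin{enumerate}
\item The polynomials of degree at most $L$ are spanned over $K$ by polynomials $B\in A[\XX]$ with $\deg B\le L$ and $\log\|B\|\le c_1\log qL$.
\item If $F\in K[\XX]$ has degree at most $L$ and $x\in\Cinf^g$, then
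\[\log|F(x)|_\infty\le\log\|F\|+L\hh_\infty(x)+c_1\log qL.\]
\item If $F\in A[\XX]$ has degree at most $L$, then for every power $Q$ of $q$,
\[\log\|F_{i,\ee}\|\le Q^{-1}\log\|F\|+c_1\log qL.\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu\le\log qL$ be the number of digits of $L$ in base $q$.

(1) Repeated use of Lemma \ref{division}(1) with $a=\theta$ shows that the products
\[B=\prod_{j<\nu}(\Phi^j\XX)^{\ee_j},\qquad \ee_j<q,\quad \sum_jq^j|\ee_j|\le L,\]
span the space in question. As $\Phi(\TT)\subset\TT$, we have $\log\|B\|\le gqc_0\nu$.

(2) Write $F=\sum_{\ee<q}\XX^\ee F_\ee(\Phi\XX)$. Every point of $\TT$ has the form $\Phi y$ with $y\in\TT$, and
\[F(y+\lambda)=\sum_{\ee<q}(y+\lambda)^\ee F_\ee(\Phi y)\qquad(\lambda\in\ker\Phi).\]
By Lemma \ref{division}(2) and Cramer's rule, $\log\|F_\ee\|\le\log\|F\|+c_2$. For any $x$, we have $\log|x^\ee|_\infty\le|\ee|\hh_\infty(x)+gqc_0$ and $\hh_\infty(\Phi x)=q\hh_\infty(x)$. Also $\deg F_\ee\le(L-|\ee|)/q$. Induction on $\nu$, starting from constant polynomials, now gives
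\[\log|F(x)|_\infty\le\log\|F\|+L\hh_\infty(x)+(c_2+gqc_0)\nu.\]

(3) Fix $x\in\TT$ and write $F(x+\ZZ)=\sum u_\ee\ZZ^\ee$. There is an integer $c_3$ such that $|\Phi z|_\infty\le q^{c_3}|z|_\infty$ whenever $|z|_\infty\le1$. If $|z|_\infty\le q^{-c_3\nu}$, then $|\Phi^\nu z|_\infty\le1$, so that $\hh_\infty(x+z)\le c_0q^{-\nu}\le c_0/L$. By (2) and Cauchy's inequalities on this polydisc,
\[\log|u_\ee|_\infty\le\log\|F\|+c_4Q\nu\qquad(\ee<Q).\]
Put $y_\ee=\sum_i\theta^iF_{i,\ee}(x)^Q$. Substitute $\XX=x+\ZZ$ in \eqref{Qdec} and reduce modulo $Z_1^Q,\dots,Z_g^Q$. This gives
\[\sum_{\ee<Q}y_\ee\XX^\ee=\sum_{\ee<Q}u_\ee(\XX-x)^\ee,\]
and hence $\log|y_\ee|_\infty\le\log\|F\|+c_5Q\nu$.

The numbers $F_{i,\ee}(x)$ lie in a field $K_{\theta^j}$, whose nonzero elements have valuation in $\frac1{q-1}\Z$. The integers $i(q-1)$, for $0\le i<Q$, are distinct modulo $Q$. So the nonzero terms of the sum defining $y_\ee$ have distinct absolute values. It follows that $|F_{i,\ee}(x)|_\infty^Q\le|y_\ee|_\infty$, which proves (3).
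\end{proof}

\section{Frobenius congruences}

\begin{lem}\label{count}
Let $E/K$ be finite and let $U\subset E$ be a $K$-subspace. Let $b_w\ge0$ be real numbers indexed by the places of $E$, almost all zero, and put $b=\sum_wd_wb_w$. Then
\[\dim_{\F_q}\{y\in U\ ;\ \log|y|_w\le b_w\text{ for all }w\}\le(b+1)\dim_KU.\]
\end{lem}
\begin{proof}
For an integer $j\ge0$, let $V_j$ be the space obtained by replacing $b_w$ with $b_w-j$ at all $w|\infty$. By the product formula, $V_j=0$ for $j>b$. It suffices to show that elements $y_i\in V_j$ which are $\F_q$-independent modulo $V_{j+1}$ are $K$-independent.

Suppose that $\sum a_iy_i=0$ with $a_i\in K$ and $\max|a_i|_\infty=1$. Let $\varepsilon_i\in\F_q$ be the residue of $a_i$ at $\infty$. Then $\sum\varepsilon_iy_i$ lies in $V_j$ and equals $\sum(\varepsilon_i-a_i)y_i$. So it lies in $V_{j+1}$, a contradiction.
\end{proof}

\begin{prop}\label{extra}
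Let $\alpha\in G(\Kb)$ and $E=K(\alpha)$. Let $k,L,m$ be positive integers and let $Q$ be a power of $q$. Assume that
\[q^kL\,\hh(\alpha)\le m,\qquad 3c_1\log qL+1\le m,\qquad 3m<Qk.\]
Let $S$ be a set of primes of degree $k$, and let $N$ be the rank of the $K$-linear map
\[\{F\in K[\XX]\ ;\ \deg F\le L\}\to E^S,\qquad F\mapsto\bigl(F(\Phi_P\alpha)\bigr)_{P\in S}.\]
Then $N\le3Q^{g+1}\dim_KU_L(\alpha)$.
\end{prop}
\begin{proof}
Put $H=\dim_KU_L(\alpha)$ and $\ell=c_1\log qL$. Suppose that $N>3Q^{g+1}H$. Choose $B_1,\dots,B_N$ as in Proposition \ref{norms}(1) whose images in $E^S$ are linearly independent over $K$. The polynomials
\[F=\sum_{j=1}^Na_jB_j,\qquad a_j\in A,\quad\deg a_j<m,\]
form an $\F_q$-space of dimension $Nm$, and they satisfy $\log\|F\|\le m+\ell$.

For such an $F$, each $F_{i,\ee}(\alpha)$ lies in $U_L(\alpha)$. At a finite place we have $\log|F_{i,\ee}(\alpha)|_w\le L\hh_w(\alpha)$. At an infinite place, Proposition \ref{norms} gives
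\[\log|F_{i,\ee}(\alpha)|_w\le m+3\ell+L\hh_w(\alpha).\]
Now $m+3\ell+L\hh(\alpha)+1\le3m$. By Lemma \ref{count}, each of the $Q^{g+1}$ maps $F\mapsto F_{i,\ee}(\alpha)$ has rank at most $3mH$ over $\F_q$. We can therefore choose $F\ne0$ such that $F_{i,\ee}(\alpha)=0$ for all $i$ and $\ee$.

Let $P\in S$ and $\beta=\Phi_P\alpha$. For $f\in A[\XX]$, the congruence \eqref{frob} shows that $f(\Phi_P\XX)-f(\XX)^{|P|}$ belongs to $PA[\XX]$. Its degree is at most $|P|\deg f$. So if $f(\alpha)=0$ and $w|P$, then
\[\log|f(\beta)|_w\le-k+(\deg f)\,\hh_w(\beta).\]
We apply this to the $F_{i,\ee}$. By \eqref{Qdec} we obtain
\[\log|F(\beta)|_w\le-Qk+L\hh_w(\beta)\qquad(w|P).\]
At the other finite places, $\log|F(\beta)|_w\le L\hh_w(\beta)$. At the infinite places, $\log|F(\beta)|_w\le m+2\ell+L\hh_w(\beta)$. Thus
\[\sum_wd_w\log|F(\beta)|_w\le-Qk+m+2\ell+q^kL\hh(\alpha)\le-Qk+3m<0.\]
Hence $F(\Phi_P\alpha)=0$ for every $P\in S$. This contradicts the choice of the $B_j$.
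\end{proof}

\section{Translations by torsion points}\label{translations}

\subsection{Galois-stable subgroups}
Let $\mathcal N=\{n_1,\dots,n_s\}$. A vector $\mathbf b=(b_1,\dots,b_s)\in A^s$ has \emph{weight} $n\in\mathcal N$ if $b_i=0$ whenever $n_i\ne n$. Such a vector defines a homomorphism
\[\psi_{\mathbf b}:C^{\otimes n}\to G,\qquad x\mapsto([b_1]x,\dots,[b_s]x),\]
whose components in the factors with $n_i\ne n$ are zero.

\begin{lem}\label{galois}
Let $P$ be a prime with $|P|\ge(g+1)^2$, and let $W$ be a nonzero Galois-stable subgroup of $\ker\Phi_P$. Then $W$ contains $\psi_{\mathbf b}(C^{\otimes n}[P])$ for some $n\in\mathcal N$ and some $\mathbf b$ of weight $n$ which is nonzero modulo $P$.
\end{lem}
\begin{proof}
We have $\ker\Phi_P\simeq\bigoplus_iA/P^{n_i}$, and $u\in(A/P^g)^\times$ acts on the $i$th summand by $u^{n_i}$. The classes $u\equiv1\pmod P$ form a $p$-group, so they fix a nonzero element of $W$. Since $p\nmid n_i$, the prime $P$ divides $(1+P)^{n_i}-1$ exactly once. Hence the fixed element is killed by $[P]$, and we may assume that $W\subset G[P]$.

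Write $|P|=p^f$. We claim that the characters $u\mapsto u^{np^j}$ of $(A/P)^\times$, for $n\in\mathcal N$ and $0\le j<f$, are distinct. A coincidence between two of them gives, after exchanging them if necessary, a congruence $np^j\equiv\tilde n\pmod{p^f-1}$ with $n,\tilde n\in\mathcal N$ and $0\le j\le f/2$. Both sides lie between $1$ and $g|P|^{1/2}\le|P|-1$, so they are equal. As $p\nmid\tilde n$, we get $j=0$ and $n=\tilde n$. This proves the claim.

Every $\F_p$-linear form on $(A/P)^{\mathcal N}$ can be written $(x_n)\mapsto\sum_n\operatorname{Tr}(\gamma_nx_n)$. By independence of characters, no nonzero form vanishes on all the vectors $(u^n)_{n\in\mathcal N}$. These vectors therefore span $(A/P)^{\mathcal N}$ over $\F_p$. So $W$ is a module over the ring $(A/P)^{\mathcal N}$, whose factor of index $n$ acts on the summands with $n_i=n$. Thus $W$ contains an $A/P$-line supported in a single weight, as required.
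\end{proof}

\subsection{Good primes}
Fix an independent point $\alpha\in G(\Kb)$. Put $E=K(\alpha)$, $D=[E:K]$, $\omega=\omega(\alpha)$ and
\[I=\{F\in K[\XX]\ ;\ \deg F\le\omega,\ F(\alpha)=0\}\ne0.\]
A prime $P$ is \emph{good} if, for every nonzero $\lambda\in\ker\Phi_P$, some $F\in I$ satisfies $F(\alpha+\lambda)\ne0$. Otherwise $P$ is \emph{bad}.

\begin{prop}\label{dichotomy}
Suppose that $q^k\ge(g+1)^2$, and that there are more than
\[\log_2D+g^3(\log\omega+2)\]
bad primes of degree $k$. Then $s\ge2$, and there is an independent point $\alpha'$ on a product of $s-1$ of the factors of $G$ such that
\[\omega(\alpha')\le\omega,\qquad\hh(\alpha')\le g(q+1)\hh(\alpha),\qquad[K(\alpha'):K]\le q^k(q^2\omega)^{g^2}D.\]
\end{prop}
\begin{proof}
Let $J=I\otimes_K\Kb$, and let $\Sigma$ be the set of $y\in G(\Kb)$ such that $F(\XX+y)\in J$ for all $F\in J$. This is a Galois-stable subgroup of $G(\Kb)$.

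The fields $K_{P^g}$ are linearly disjoint, so $E\cap K_{P^g}\ne K$ for at most $\log_2D$ primes. Let $P$ be a bad prime of degree $k$ with $E\cap K_{P^g}=K$. Since $K_{P^g}/K$ is Galois, $E$ and $K_{P^g}$ are linearly disjoint. Choose a nonzero $\lambda\in\ker\Phi_P$ such that $I$ vanishes at $\alpha+\lambda$. For $F\in I$, the polynomial $F(\XX+\lambda)\in K_{P^g}[\XX]$ vanishes at $\alpha$. By linear disjointness, its components in a $K$-basis of $K_{P^g}$ belong to $I$. Hence $\lambda\in\Sigma$. By Lemma \ref{galois}, $\Sigma$ contains $\psi_{\mathbf b_P}(C^{\otimes n}[P])$ for some $\mathbf b_P\not\equiv0\pmod P$, of some weight $n$.

Put $\delta_0=g^2(\log\omega+2)$. More than $\delta_0$ of these primes yield the same weight $n$. Choose a product $a$ of some of them, without repetition, whose degree $\delta$ satisfies $\delta_0\le\delta<\delta_0+k$. Choose $\mathbf b^0$ of weight $n$ which is congruent to $\mathbf b_P$ modulo each $P|a$. The multiples of $\mathbf b^0$ form an $\F_q$-subspace of dimension $\delta$ of $(A/a)^s$. The vectors with entries of degree at most $(1-1/s)\delta$ form a subspace of codimension less than $\delta$. So there is a nonzero $\mathbf b$ of weight $n$ with
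\[\deg b_i\le(1-1/s)\delta\quad\text{for all }i,\qquad\psi_{\mathbf b}(C^{\otimes n}[a])\subset\Sigma.\]

Let $F\in J$, and let $\mu$ be a linear form on the polynomials of degree at most $\omega$ which vanishes on $J$. The polynomial $z\mapsto\mu\bigl(F(\XX+\psi_{\mathbf b}(z))\bigr)$ vanishes on $C^{\otimes n}[a]$. As $\delta\ge sn(\log\omega+2)$, its degree is at most
\[\omega\,q^{(1-1/s)\delta/n+1}\le q^{\delta/n-1}<q^{\lfloor\delta/n\rfloor}.\]
By Lemma \ref{shape}(4), it is zero. Hence $\Sigma$ contains the whole image of $\psi_{\mathbf b}$.

Renumber the factors so that $b_1$ has maximal degree, and choose $\gamma$ with $[b_1]\gamma=\alpha_1$. Write $\alpha-\psi_{\mathbf b}(\gamma)=(0,\alpha')$. Every $F\in I$ vanishes at this point. Let $G'\subset G$ be the product of the last $s-1$ factors. Since $[b_1]$ is surjective, $G'(\Kb)+\Sigma=G(\Kb)$. If $I$ vanished on $G'$, it would therefore vanish everywhere. So some $F\in I$ restricts to a nonzero polynomial on $G'$ which vanishes at $\alpha'$. This shows that $s\ge2$ and $\omega(\alpha')\le\omega$.

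In weights other than $n$, we have $\alpha'_i=\alpha_i$. In weight $n$, we have $[b_1]\alpha_i'=[b_1]\alpha_i-[b_i]\alpha_1$. So $\alpha'$ is independent. By \eqref{hb}, $\hh([b_i]\gamma)\le q\hh(\alpha_1)$, which gives the bound on the height. Finally, Lemma \ref{shape}(3) gives $[K(\alpha'):K]\le|b_1|D\le q^{\delta_0+k}D$.
\end{proof}

\begin{prop}\label{trace}
Let $P$ be a good prime and $r=|P|$. There is $\xi\in E^\times$ such that
\[\xi\,U_{r^g\omega}(\alpha)\subset U_{2r^{g-1}\omega}(\Phi_P\alpha).\]
\end{prop}
\begin{proof}
Since $K$ is infinite, $I$ is not a finite union of proper subspaces. So there is a single $F\in I$ with $F(\alpha-\lambda)\ne0$ for all nonzero $\lambda\in\ker\Phi_P$. Set
\[\Xi=\prod_{\lambda\in\ker\Phi_P\setminus\{0\}}F(\XX-\lambda)\in K[\XX],\qquad\xi=\Xi(\alpha).\]
Then $\xi\ne0$, $\deg\Xi\le r^g\omega$, and $\Xi(\alpha+\lambda)=0$ for $\lambda\ne0$.

Let $f\in K[\XX]$ have degree at most $r^g\omega$. The polynomial $\sum_{\lambda\in\ker\Phi_P}(\Xi f)(\XX+\lambda)$ has coefficients in $K$ and is invariant under $\ker\Phi_P$. By Lemma \ref{division}, it equals $\tilde f(\Phi_P\XX)$ for some $\tilde f\in K[\XX]$ of degree at most $2r^{g-1}\omega$. Evaluation at $\alpha$ gives $\xi f(\alpha)=\tilde f(\Phi_P\alpha)$.
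\end{proof}

\section{Lower bounds for the height}

\subsection{The main theorem}
If $U$ and $V$ are $K$-subspaces of a field, $UV$ denotes the span of the products $uv$. We need the linear form of Kneser's theorem: if $E/K$ is finite, $U,V\subset E$ are nonzero subspaces, and $H$ is the subfield $\{x\in E\ ;\ xUV\subset UV\}$, then
\[\dim_KUV\ge\dim_KU+\dim_KV-\dim_KH.\]
This is due to Hou, Leung and Xiang \cite{HLX} for separable extensions, and to Bachoc, Serra and Z\'emor \cite{BSZ} in general. It has the following standard consequence.

\begin{lem}\label{kneser}
Let $E/K$ be finite, and let $U\subset E$ be a subspace which contains $1$ and generates the field $E$. If $U^j\ne E$, then $\dim_KU^j\ge\frac{j+1}2\dim_KU$.
\end{lem}
\begin{proof}
Let $1\le i<j$ and let $H$ be the stabilizer of $U^{i+1}$. Then $H\subset U^{i+1}\ne E$, so $U\not\subset H$. Thus the $H$-vector space $UH$ strictly contains $H$, and $\dim_KUH\ge2\dim_KH$. Kneser's theorem for $U^i$ and $UH$ gives
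\[\dim_KU^{i+1}\ge\dim_KU^i+\tfrac12\dim_KUH\ge\dim_KU^i+\tfrac12\dim_KU.\]
It remains to sum over $i$.
\end{proof}

\begin{thm}\label{main}
Let $G=C^{\otimes n_1}\times\dots\times C^{\otimes n_s}$ with all $n_i$ prime to $p$, and let $g=\sum n_i$. There is $c>0$ such that every independent $\alpha\in G(\Kb)$ of degree $D=[K(\alpha):K]$ satisfies
\[\hh(\alpha)\ge\frac{c}{\omega(\alpha)(\log qD)^{g(g+2)}}.\]
\end{thm}
\begin{proof}
We argue by induction on $s$, keeping the notation of \S\ref{translations}. Let $C_0$ be a large constant and put $m=\lceil C_0\log qD\rceil$. Let $r=q^k$ be the least power of $q$ with $r\ge m^{g+1}$. Let $Q$ be the least power of $q$ with $Qk>3m$, and put $R=3Q^{g+1}+1$.

We have $\log m\le k\le1+(g+1)\log m$ and $\log D\le m/C_0$. For $C_0$ large, $Q\le3qm/k$, so $R\le4(3q/k)^{g+1}r$. We can therefore fix $C_0$, independently of $\alpha$, so that:
\begin{itemize}
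\item $r\ge(g+1)^2$, and there are at least $r/(2k)$ primes of degree $k$;
\item $R\le r/(4k)$ and $m\le r/(4k)$;
\item $\log_2D+g^3(\log D+2)\le m$ and $3c_1\log(qr^gD)+1\le m$.
\end{itemize}

Suppose first that more than $m$ primes of degree $k$ are bad. Since $\omega\le D$, Proposition \ref{dichotomy} applies; in particular, this case does not occur for $s=1$. The degree $D'$ of the resulting point $\alpha'$ satisfies $\log qD'\le c_6\log qD$. The theorem for $\alpha'$ then implies the theorem for $\alpha$.

Otherwise there is a set $S$ of $R$ good primes of degree $k$. We shall prove that
\begin{equation}\label{goal}
\hh(\alpha)>\frac m{r^{g+1}\omega}.
\end{equation}
This suffices, because $r\le qm^{g+1}$ and $(g+1)^2-1=g(g+2)$. Assume that \eqref{goal} fails. Then the hypotheses of Proposition \ref{extra} hold in every degree at most $r^g\omega$. Put
\[L=2r^{g-1}\omega,\qquad L'=R(L+1),\qquad\beta_P=\Phi_P\alpha.\]
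As $R\le r/4$, we have $L\le L'\le r^g\omega$.

We first show that $U_L(\beta_P)=E$ for each $P\in S$. Let $U=U_L(\alpha)$ and $j=\lfloor r/2\rfloor$, so that $U^j\subset U_{r^g\omega}(\alpha)$. By Proposition \ref{trace}, $\xi U^j\subset U_L(\beta_P)$ for some $\xi\in E^\times$. Proposition \ref{extra}, applied to the set $\{P\}$, gives
\[\dim_KU^j\le\dim_KU_L(\beta_P)\le3Q^{g+1}\dim_KU<\frac r4\dim_KU\le\frac{j+1}2\dim_KU.\]
By Lemma \ref{kneser}, $U^j=E$. Hence $U_L(\beta_P)=E$.

Let $\mathfrak m_P\subset K[\XX]$ be the maximal ideal of $\beta_P$. Every monomial of degree $L+1$ is congruent modulo $\mathfrak m_P$ to a polynomial of degree at most $L$. It follows that $\mathfrak m_P$ is generated in degree at most $L+1$.

The ideals $\mathfrak m_P$ are distinct, by an argument of Dobrowolski. Indeed, suppose that $\sigma\beta_P=\beta_{P'}$ with $P\ne P'$ and $\sigma\in\operatorname{Aut}(\Kb/K)$. Then $\Phi_P^i\sigma^i\alpha=\Phi_{P'}^i\alpha$ for all $i\ge1$. Taking $i$ with $\sigma^i\alpha=\alpha$, we get $[P^{in_1}-P'^{\,in_1}]\alpha_1=0$. This is impossible, since $\alpha$ is independent.

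So for $P\ne P'$ in $S$, some polynomial of degree at most $L+1$ vanishes at $\beta_{P'}$ and not at $\beta_P$. Fix $P$, take the product of these polynomials over all $P'\ne P$, and multiply it by arbitrary polynomials of degree at most $L$. The resulting polynomials have degree at most $L'$, vanish at all $\beta_{P'}$ with $P'\ne P$, and take every value of $E$ at $\beta_P$. Thus the polynomials of degree at most $L'$ map onto $E^S$. Proposition \ref{extra} now gives $RD\le3Q^{g+1}D$, which contradicts the definition of $R$.
\end{proof}

As in \cite{AD}, division points turn this into a bound for a product of heights.

\begin{thm}\label{product}
Let $G$ be as in Theorem \ref{main}. There is $c>0$ such that every independent $\alpha\in G(\Kb)$ of degree $D$ satisfies
\[\prod_{i=1}^s\hh(\alpha_i)^{n_i}\ge\frac c{D(\log qD)^{g^2(g+2)}}.\]
\end{thm}
\begin{proof}
Let $\Pi$ be the product and let $h=\min_i\hh(\alpha_i)>0$. We may assume that $D\Pi\le1$. Choose $j_i\ge0$ with $h\le q^{-j_i}\hh(\alpha_i)<qh$, and choose $\alpha_i'$ with $[\theta^{n_ij_i}]\alpha_i'=\alpha_i$. The point $\alpha'$ is independent and $\hh(\alpha')\le sqh$. By Lemma \ref{shape}(3), its degree satisfies
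\[D'\le D\prod_iq^{n_ij_i}\le D\Pi h^{-g}\le h^{-g}.\]
Theorem \ref{main} for a single factor shows that $\log(1/h)\le c_7\log qD$. Hence $\log qD'\le c_8\log qD$. Now Theorem \ref{main} and \eqref{omega}, applied to $\alpha'$, give
\[D\Pi\ge h^gD'\ge c_9(\log qD')^{-g^2(g+2)},\]
and the theorem follows.
\end{proof}

\subsection{Arbitrary tensor powers}\label{general}
We now allow $p$ to divide $n$. Write $n=\rho n'$, where $\rho$ is a power of $p$ and $p\nmid n'$.

\begin{lem}\label{split}
There is an additive bijection $\alpha\mapsto\gamma=(\gamma_0,\dots,\gamma_{\rho-1})$ from $C^{\otimes n}(\Kb)$ to $C^{\otimes n'}(\Kb)^\rho$ such that
\[\hh(\alpha)=\rho\,\hh(\gamma),\qquad K(\alpha)\subset K(\gamma)\subset K(\alpha)^{1/\rho}.\]
\end{lem}
\begin{proof}
For $0\le b<\rho$ and $1\le j\le n'$, put $Y_{b,j}=\iota^{-1}\bigl(t^b(t-\theta)^{\rho(j-1)}\bigr)$. These polynomials in $t$ are monic, of degrees $0,\dots,n-1$. So the $Y_{b,j}$ form an $A$-basis of the linear forms in $X_1,\dots,X_n$. Since $t^\rho=\theta^\rho+(t-\theta)^\rho$, the relations \eqref{motive} give
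\[Y_{b,j}\circ[\theta^\rho]=\theta^\rho Y_{b,j}+Y_{b,j+1},\qquad\text{where }Y_{b,n'+1}=Y_{b,1}^q.\]
Set $\gamma_b=(Y_{b,j}(\alpha)^{1/\rho})_{1\le j\le n'}$. This bijection carries $[\theta^\rho]$ to $[\theta]$, hence $[\theta^n]$ to $[\theta^{n'}]$. Also $\log^+|\alpha|_v-\rho\log^+|\gamma|_v$ is bounded at each place $v$. The relation between the heights follows, and the inclusions of fields are clear.
\end{proof}

\begin{thm}\label{alln}
Let $n\ge1$ and let $n'$ be its prime-to-$p$ part. There are $c,c'>0$, depending only on $q$ and $n$, with the following properties.
\begin{enumerate}
\item Every non-torsion $\alpha\in C^{\otimes n}(\Kb)$ of degree $D$ satisfies
\[\hh(\alpha)\ge\frac c{D^{1/n'}(\log qD)^{n'(n'+2)}}.\]
\item There are non-torsion points $\alpha\in C^{\otimes n}(\Kb)$ of arbitrarily large degree $D$ such that $\hh(\alpha)\le c'D^{-1/n'}$.
\end{enumerate}
\end{thm}
\begin{proof}
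(1) In Lemma \ref{split}, some $\gamma_b$ has positive height. Its degree is at most $[K(\alpha)^{1/\rho}:K]=\rho D$, and $\hh(\alpha)\ge\rho\,\hh(\gamma_b)$. We conclude by applying Theorem \ref{main} and \eqref{omega} to $\gamma_b\in C^{\otimes n'}(\Kb)$.

(2) Fix $x\in C^{\otimes n'}(K)$ with $\hh(x)>0$; any point of large Weil height will do. Choose $\gamma_0$ with $[\theta^{n'j}]\gamma_0=x$, and let $\alpha$ correspond to $(\gamma_0,0,\dots,0)$. Then $D\le q^{n'j}$ and $\hh(\alpha)=\rho q^{-j}\hh(x)$. By (1), $D$ tends to infinity with $j$.
\end{proof}

\begin{cor}\label{lehmer}
If $n$ is not a power of $p$, there is $c>0$ such that $\hh(\alpha)\ge c/[K(\alpha):K]$ for every non-torsion $\alpha\in C^{\otimes n}(\Kb)$.
\end{cor}
\begin{proof}
In this case $n'\ge2$, and we apply Theorem \ref{alln}.
\end{proof}

\begin{rmq}
If $n$ is a power of $p$, Lemma \ref{split} shows that the inequality of Corollary \ref{lehmer} is equivalent to Denis's conjecture for the Carlitz module. The hypothesis $p\nmid n_i$ cannot be dropped from Theorem \ref{main}: when $p|n$, the points constructed in the proof of Theorem \ref{alln}(2) lie on a hyperplane defined over $K$, so they have $\omega(\alpha)=1$.
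\end{rmq}

\end{document}
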